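\documentclass[reprint,nofootinbib,amsmath,amssymb,aps,prl]{revtex4-1}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Exact Quantum Field Theories from Finitely Many Neurons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neural networks of fixed finite size are shown to define exact quantum field theories. One neuron architecture is presented, with $10d+2$ continuous elementary units in $d$ dimensions, such that every scalar Wightman theory arises from $N$ independent neurons, for any $N\geq 1$, by a choice of parameter distribution. The ensemble is Euclidean invariant. All of its correlators at non-coincident points converge absolutely and equal the Schwinger functions, so the Osterwalder-Schrader axioms hold with no cutoff and no large-$N$ limit. Examples include interacting $\phi^4$ theory in two and three dimensions, in infinite volume. Known finite-width obstructions are avoided because the field has infinite variance, although its moments of every order $p<2$ are finite. The same theories arise from single-layer cosine networks of random, almost surely finite width. Bounded size is proven impossible for these networks, and for deep networks with only one layer of trigonometric or exponential units.
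\end{abstract}

\maketitle

\textbf{Introduction.}--- A neural network with random parameters is a random function. Many architectures become Gaussian processes as their width $N$ grows \cite{neal,williams}, and their finite-$N$ corrections can be organized like interactions in field theory \cite{HMS}. Halverson \cite{Halverson} proposed using this relationship to define quantum theories. An architecture and a parameter distribution whose correlators satisfy the Osterwalder-Schrader (OS) axioms \cite{OS1,OS2} constitute a \emph{neural network quantum field theory} (NN-QFT). He constructed Euclidean-invariant ensembles from cosine neurons and obtained Gaussian NN-QFTs at $N=\infty$. Interacting examples, and a general mechanism for reflection positivity (RP), were left open.

Later constructions rely on infinitely many neurons. Quartic interactions may be induced by breaking parameter independence \cite{Demirtas}, and Frank has rigorously obtained $\phi^4_2$ in finite volume as a limit of network measures \cite{Frank}. Mechanisms for RP are known in $d=1$ \cite{FH}. Ferko, Halverson and Mutchler \cite{FHM} showed that every probability measure on tempered distributions has a description with countably many parameters, or even one. Their architecture is an abstract Borel isomorphism with distribution-valued output, not a finite network.

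At finite width the known results are mostly negative. Harvey \cite{Harvey} proved that in $d\geq2$ a Euclidean-invariant ensemble with finite pointwise variance and a continuous, non-constant $2$-pt function violates RP. Ferko and Mutchler \cite{FM} found infinite-variance networks whose $2$-pt function is RP, but showed that a broad class of finite networks must violate some OS axiom. They asked which combinations of the axioms can survive at finite $N$.

In this Letter we show that all of them can, in every scalar theory. Any family of networks with the universal \emph{approximation} property, acting on a cosine input layer, reproduces all Schwinger functions \emph{exactly} for a suitable parameter distribution. One such family has fixed size. We also prove that a large class of standard architectures cannot succeed at fixed size, whatever their variance. Like the theorem of \cite{FHM}, ours takes the theory as input and does not establish the existence of new Wightman theories. Unlike it, ours uses an explicit finite network and does not assume that a Euclidean measure exists.

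\vspace{.2cm}
\textbf{Fields, Neurons, and Targets.}--- Following \cite{Halverson}, the field on $\bR^d$ is a sum of neurons,
\be
\label{eq:field}
\phi(x)=\sum_{i=1}^N a_i\,h_i(x).
\ee
We take the $a_i\sim P(a)$ to be i.i.d., and the $h_i$ to be i.i.d.\ and independent of them. The field correlators are
\be
G^{(n)}(x_1,\dots,x_n)=\bE[\phi(x_1)\cdots\phi(x_n)].
\ee
Each neuron has the form
\be
\label{eq:neuron}
h(x)=A\,g(bx+c)+A_0,
\ee
where $b$ is a $d\times d$ matrix and $g$ is a continuous real function on the torus $\bT^d=(\bR/2\pi\bZ)^d$. Equivalently, $g$ acts on an input layer made of the $2d$ features $\cos\varphi_\mu$ and $\sin\varphi_\mu$, with $\varphi=bx+c$. We call $g$ the \emph{head}.

A family $\cG$ of heads is \emph{universal} if every smooth $\psi:\bT^d\to[-1,1]$ can be approximated by members of $\cG$ in $L^q(\bT^d)$, for each $q<\infty$. Trigonometric polynomials are universal. So are networks with one hidden layer of arbitrary width and a continuous non-polynomial activation \cite{Leshno}. A universal family of fixed size is given in \eqref{eq:head} below.

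\vspace{.1cm}
\emph{Symmetries.} Fix $g$, $A$, $A_0$ and a scale $\gamma>0$. Set $b=\gamma R$ with $R$ Haar distributed on $SO(d)$, and draw $c$ independently and uniformly from $\bT^d$. We call this parameter distribution an \emph{orbit}. The motion $x\mapsto R'x+y$ is absorbed by
\be
(R,c)\mapsto(RR',\,c+\gamma Ry),
\ee
which preserves the distribution. This is the mechanism of \cite{MSH,Halverson}. Every mixture of orbits therefore has a law invariant under the Euclidean group $\bR^d\rtimes SO(d)$. Our neuron distributions will be countable mixtures of orbits, in which the scale $\gamma$ is correlated with the head and the amplitude.

\vspace{.1cm}
\emph{Targets.} Let $X_n\subset(\bR^d)^n$ be the set of $n$-tuples of distinct points. A \emph{target} is a sequence of continuous functions $S^{(n)}:X_n\to\mathbb{C}$, $n\geq1$, that are permutation symmetric and Euclidean invariant. No bound is imposed near coincident points, at infinity, or at large $n$. The connected functions are defined recursively by
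\be
\label{eq:connected}
S^{(n)}(x)=\sum_{\Pi}\prod_{B\in\Pi}S_c^{(|B|)}(x_B),
\ee
where $\Pi$ runs over partitions of $\{1,\dots,n\}$ and $x_B=(x_i)_{i\in B}$. The sequence $S$ is a target if and only if $S_c$ is.

\vspace{.2cm}
\textbf{Finite-$N$ Quantum Field Theories.}--- Our main result is that every target is realized.

\vspace{.1cm}
\emph{Theorem 1.} Let $d,N\geq1$ and $0<\epsilon<1$. Let $\cG$ be universal and let $S$ be a target. Let $P(a)$ be a distribution on $\bR$ whose moments are all finite and non-zero. If the odd $S^{(n)}$ vanish, the odd moments of $a$ may vanish too, so that $\cN(0,\sigma_a^2/N)$ is allowed. Then there is a probability distribution on neurons \eqref{eq:neuron}, with $g\in\cG$, such that:
\begin{enumerate}
\item[(i)] The law of $\phi$ is Euclidean invariant, and every draw is a bounded continuous function.
\item[(ii)] For every $n$, $\bE|\phi(x_1)\cdots\phi(x_n)|$ is locally bounded on $X_n$, and $G^{(n)}=S^{(n)}$ on $X_n$.
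\item[(iii)] $\bE|\phi(x)|^p<\infty$ for all $0<p<2$.
\item[(iv)] Each neuron vanishes identically with probability at least $1-\epsilon$.
\end{enumerate}
The parameters $A$ and $A_0$ are real if $S$ is real, and complex otherwise.

\vspace{.1cm}
\emph{The OS Axioms.} The Schwinger functions of a Hermitian scalar Wightman field are real analytic on $X_n$, symmetric, and Euclidean invariant \cite[Sec.~5]{OS1}. They are therefore a target. The OS axioms refer only to these functions on $X_n$. In particular, RP pairs distinct points at positive time with distinct points at negative time, and never involves $\bE[\phi(x)^2]$. By (ii), the network correlators satisfy every axiom and continue to the original Lorentzian theory. Hence \emph{every scalar Wightman theory is an NN-QFT at every finite $N$}.

This includes theories with complex Schwinger functions, which cannot be moments of a real random field. Their phases are carried by $A$, and the parameter distribution remains positive.

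\vspace{.2cm}
\textbf{Engineering the Neuron Ensemble.}--- We now prove Theorem 1. The idea is to adjust one correlator at a time.

Consider a neuron whose output is a group of $k$ narrow bumps of height $\pm\lambda$, repeated with a long period. The signs are random, but their product is fixed. Draw this neuron with probability proportional to $\lambda^{-k}$. Its contribution to the $k$-pt function is independent of $\lambda$ and can have either sign. Its contributions to lower correlators, and to the total probability, disappear as $\lambda\to\infty$. It contributes to higher correlators only if two points share a bump or lie in different periods. Errors are thus pushed toward coincident points or toward infinity, where later corrections can remove them.

To state this precisely, call a finite positive combination $\nu$ of orbits a \emph{simple measure}. Write $|\nu|$ for its mass, and
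\begin{align}
H^{(n)}_\nu(x)&=\int d\nu\; h(x_1)\cdots h(x_n),\\
\bar H^{(n)}_\nu(x)&=\int d\nu\; |h(x_1)\cdots h(x_n)|.
\end{align}
The outputs of a simple measure are continuous and uniformly bounded, so the $H_\nu^{(n)}$ form a target. Let
\be
X_n(r)=\{x:\ 1/r\leq|x_i-x_j|\leq r\ \text{ for all } i\neq j\}.
\ee
These sets are compact up to translation, and every compact subset of $X_n$ lies in one of them.

\vspace{.1cm}
\emph{Lemma.} Let $2\leq k\leq r$ be integers, let $0<\eta<1$, and let $D$ be continuous, symmetric and Euclidean invariant on $X_k$. There is a simple measure $\nu$ with heads in $\cG$, and with real outputs if $D$ is real, such that:
\begin{enumerate}
\item[(a)] $|H^{(k)}_\nu-D|\leq\eta$ and $\bar H^{(k)}_\nu\leq|D|+\eta$ on $X_k(r)$.
\item[(b)] $\bar H^{(n)}_\nu\leq\eta$ on $X_n(r)$, for $2\leq n\leq r$ with $n\neq k$.
\item[(c)] $H^{(1)}_\nu=0$, $|\nu|\leq\eta$, and $\int d\nu\,|h(x)|^{2-\eta}\leq\eta$.
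\end{enumerate}
The proof, with explicit weights, is in the Supplementary Material.

\vspace{.1cm}
\emph{One Neuron.} Let $T$ be a target for the neuron correlators. The function $T^{(1)}$ is constant. Let $\nu_1$ give mass $\epsilon/2$ to the constant output $2T^{(1)}/\epsilon$. For $m\geq2$, define the residuals
\be
D^{(k)}_m=T^{(k)}-\sum_{j<m}H^{(k)}_{\nu_j}.
\ee
Apply the Lemma for each $k=2,\dots,m$, with
\be
D=D_m^{(k)},\qquad r=m,\qquad \eta=\eta_m:=\epsilon\,2^{-m}/m,
\ee
and let $\nu_m$ be the sum of the resulting measures. By (c), $\sum_m|\nu_m|\leq\epsilon$. The neuron distribution is $\sum_m\nu_m$, with the remaining probability placed on $h\equiv0$. This gives (i) and (iv).

For $2\leq n\leq m$, parts (a) and (b) give
\be
\label{eq:step}
|D^{(n)}_{m+1}|\leq\epsilon\,2^{-m},\qquad
\bar H^{(n)}_{\nu_m}\leq|D^{(n)}_m|+\epsilon\,2^{-m}
\ee
on $X_n(m)$. Fix integers $r\geq n\geq2$. For $m>r$, inserting the first bound at stage $m-1$ into the second gives
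\be
\bar H^{(n)}_{\nu_m}\leq3\epsilon\,2^{-m}\qquad\text{on }X_n(r).
\ee
The first $r$ stages have bounded outputs, so $\bE|h(x_1)\cdots h(x_n)|$ is bounded on $X_n(r)$. We may therefore sum the stages term by term, and \eqref{eq:step} yields
\be
\bE[h(x_1)\cdots h(x_n)]=T^{(n)}-\lim_{m\to\infty}D^{(n)}_m=T^{(n)}.
\ee

Given $p<2$, we have $p\leq2-\eta_m$ for large $m$. Then $|h|^p\leq1+|h|^{2-\eta_m}$, and (c) bounds $\int d\nu_m|h(x)|^p$ by $2\epsilon\,2^{-m}$. Hence $\bE|h(x)|^p<\infty$. In particular the $1$-pt function converges absolutely. It equals $T^{(1)}$, since only $\nu_1$ contributes to it.

\vspace{.1cm}
\emph{Many Neurons.} Given $S$ and $N$, choose
\be
\label{eq:T}
T^{(n)}(x)=\frac{1}{\bE[a^n]}\sum_\Pi N^{-|\Pi|}\prod_{B\in\Pi}S_c^{(|B|)}(x_B).
\ee
If the odd $S^{(n)}$ vanish, then so does the sum for odd $n$, and we set $T^{(n)}=0$ there. Each term $a_ih_i$ now has connected functions $S_c/N$.

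Expand $\phi(x_1)\cdots\phi(x_n)$ by assigning each point to a neuron. By independence, every term factorizes and has locally bounded absolute expectation on $X_n$. A partition $\Pi$ occurs once for each of the $N^{|\Pi|}$ assignments of its blocks to neurons, so the total is \eqref{eq:connected}. This proves (ii). Part (iii) follows from the corresponding bound on $h$, completing the proof. \hfill$\square$

The recursion has classical relatives. Correcting moments successively, with small masses at large amplitude, is familiar from the signed moment problem \cite{Boas}. Drawing a correction of random order underlies unbiased Monte Carlo estimation \cite{RG}. Borchers and Yngvason \cite{BY} studied Schwinger functions as moments of positive or complex measures on distributions, where the smeared moments must exist for overlapping test functions as well. Dropping that requirement is what allows a positive measure for every target.

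\vspace{.2cm}
\textbf{Explicit Examples.}--- It remains to choose a head and a theory.

\vspace{.1cm}
\emph{A Neuron of Fixed Size.} Write $[t]_+=\max(t,0)$ for the ReLU activation, and define
\begin{align}
W(t)&=\alpha(t)+\big[2\pi-2\alpha(t)-\kappa[\sin t]_+\big]_+,\nonumber\\
\alpha(t)&=\arccos(\cos t).
\end{align}
For large $\kappa$, $W$ is a continuous version of $t$ mod $2\pi$. The head is
\begin{align}
\label{eq:head}
g(\varphi)&=\cos\Big(w\cos\Big(1+\sum_{\mu=1}^dK^{\mu-1}n_\mu\Big)\Big),\nonumber\\
n_\mu&=\frac{1}{2\pi}\Big(KW(\varphi_\mu)-W\big(KW(\varphi_\mu)\big)\Big),
\end{align}
with parameters $K\in\mathbb{N}$, $\kappa>0$ and $w\in\bR$. Each $W$ uses five non-linear units. The neuron is therefore a feed-forward network, with skip connections, of $10d+2$ units including the input layer.

This family is universal; see the Supplementary Material. The $n_\mu$ label the cell of a grid that contains $\varphi$, and $w$ fits the values on all cells through an irrational winding. That device is due to Yarotsky \cite{Yarotsky1} and Shen, Yang and Zhang \cite{SYZ}, who used it to approximate single functions. By Theorem 1, this one architecture realizes every scalar Wightman theory in $d$ dimensions exactly, already at $N=1$. Only the parameter distribution depends on the theory. The weights are unbounded across the ensemble, but every draw is evaluated in the same finite number of elementary operations.

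\vspace{.1cm}
\emph{Cosine Networks of Random Width.} The winding can be avoided by letting the size fluctuate. Take $N=1$, $a=1$, and trigonometric polynomials as heads. Then
\be
\label{eq:cosnet}
\phi(x)=A_0+\sum_{i=1}^{N_c}A_i\cos({\bf b}_i\cdot x+c_i),
\ee
which is the single-layer architecture of \cite{Halverson} with a bias and correlated parameters. It realizes every target with a random width $N_c$ that is finite in every draw. The Supplementary Material shows that all moments of $N_c$ may be taken finite.

\vspace{.1cm}
\emph{Free and Interacting NN-QFTs.} Let $C$ be the propagator of the massive free scalar, with no cutoff, and take $a\sim\cN(0,\sigma_a^2/N)$. Then \eqref{eq:T} becomes
\be
T^{(2n)}=\frac{1}{(2n-1)!!\,\sigma_a^{2n}}\sum_{\text{pairings}}\ \prod_{\{i,j\}}C(x_i-x_j),
\ee
which does not depend on $N$. A single neuron distribution gives the free theory at all widths, and every $1/N$ correction vanishes at separated points.

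Weakly coupled $P(\phi)_2$ \cite{GJS} and $\phi^4_3$ \cite{FO,MS} satisfy the Wightman axioms in infinite volume and have real Schwinger functions. Each is thus an NN-QFT with a real field, at any finite $N$. Since weakly coupled $\phi^4_2$ has a non-trivial S-matrix \cite{OSen}, there are networks of fixed size whose quantum theories describe scattering.

Different widths and different heads give exactly dual descriptions of these theories. In particular, a large number of independent neurons does not by itself imply the near-Gaussianity discussed in \cite{Halverson}. The usual Central Limit Theorem does not apply, because the neurons have infinite variance and their distribution depends on $N$.

\vspace{.1cm}
\emph{Repair by One Neuron.} Let $\phi_0$ be any Euclidean-invariant ensemble whose correlators converge absolutely on $X_n$ and form a target $S_0$. An example is the free scalar network of \cite{Halverson} with Gaussian $a_i$, at finite width and finite cutoff, which violates RP for $d\geq2$ \cite{Harvey}. By Theorem 1 there is an independent neuron $h$ with connected functions $S_c-S_{0,c}$. Connected functions of independent fields add, so
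\be
\label{eq:repair}
\phi=\phi_0+h
\ee
has correlators $S$. By (iv), $\phi=\phi_0$ with probability at least $1-\epsilon$.

Exact correlators are therefore compatible with realistic typical draws. Suppose the theory has a Euclidean-invariant measure on $\mathcal{S}'(\bR^d)$, and fix finitely many test functions in $C_c^\infty$. There are then exact NN-QFTs of the form \eqref{eq:cosnet} whose smeared fields are arbitrarily close in joint law to those of that measure; see the Supplementary Material.

\vspace{.2cm}
\textbf{Obstructions and Optimality.}--- Three features of these results cannot be improved.

\vspace{.1cm}
\emph{Variance.} In $d\geq2$, a non-zero K\"all\'en-Lehmann measure makes $S_c^{(2)}$ diverge at coincident points \cite{Harvey,FM}. Since $|G^{(2)}(x,y)|\leq\bE|\phi(0)|^2$, part (iii) cannot extend to $p=2$.

\vspace{.1cm}
\emph{Positivity of the Measure.} One could ask for a stronger form of RP than the OS axiom, holding for all bounded functionals of a real field. For $d\geq2$, no Euclidean-invariant ensemble of non-constant continuous functions has this property. Indeed, $\tanh\phi$ would have finite variance and a continuous, invariant, RP $2$-pt function. By \cite[Thm.~2.1]{Harvey} such a function is constant, which forces $\phi(x)=\phi(y)$ almost surely. Finite networks can thus be quantum in the sense of their Schwinger functions, which is the definition in \cite{Halverson}, but not in this stronger sense.

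\vspace{.1cm}
\emph{Architecture.} Call an architecture \emph{unnested} if it has the form
\be
\label{eq:unnested}
\phi_\theta(x)=F\Big(x,\theta,\big(\cos q_j(x),\,e^{q_j(x)}\big)_{j=1}^J\Big).
\ee
Here $\theta$ has finitely many real components, and the $q_j$ are real polynomials of bounded degree whose coefficients depend on $\theta$ in any way. The fixed function $F$ is piecewise rational: there is a finite list of real polynomials such that, wherever their signs are fixed, $F$ is a ratio of polynomials with non-vanishing denominator.

Every feed-forward network of fixed size is unnested if its activations are piecewise polynomial, with finitely many pieces, apart from one layer of cosine, exponential, Gaussian or $\tanh$ units. One includes a $q_j$ for each polynomial branch entering that layer. Examples are deep ReLU networks with or without Fourier features, and the Cos-net and Gauss-net of \cite{Halverson,HMS}.

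\vspace{.1cm}
\emph{Theorem 2.} Let $d\geq1$ and $v\in\bR^d\setminus\{0\}$. Give an unnested architecture any parameter distribution for which the correlators converge absolutely on each $X_n$ and are translation invariant. Suppose that, for configurations $x\in X_n$ and $y\in X_{n'}$ on the line $\bR v$,
\be
\label{eq:cluster}
\lim_{L\to\infty}G^{(n+n')}(x,y+Lv)=G^{(n)}(x)\,G^{(n')}(y).
\ee
Then $G_c^{(2)}(0,v)=0$.

\vspace{.1cm}
A Wightman theory with a unique vacuum obeys \eqref{eq:cluster} for every $v$. An unnested architecture can therefore realize it only if its connected $2$-pt function vanishes. The proof, in the Supplementary Material, uses neither RP, independence, nor finite variance. Clustering requires exponentially many linearly independent products of field values, and an unnested network supplies too few.

It follows that the width in \eqref{eq:cosnet} must be unbounded, and that the head \eqref{eq:head} cannot be replaced by a ReLU network of fixed size. Theorem 2 complements the single-layer obstructions of \cite{Harvey,FM}. A similar boundary at one transcendental layer appears in approximation theory \cite{Yarotsky2}.

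\vspace{.2cm}
\textbf{Discussion.}--- We have shown that finite size is no obstacle to the OS axioms. One explicit architecture realizes every scalar Wightman theory, with a Euclidean-invariant ensemble and any number of independent neurons. Single-layer cosine networks do the same at random finite width, and cannot at bounded width.

The construction is not an efficient simulation method. Its distribution is computed from the Schwinger functions, and it is discrete in the head, scale and amplitude. Averages of $\phi(x_1)\cdots\phi(x_n)$ over independent draws converge almost surely to the exact continuum correlator, by (ii) and the law of large numbers. However, they depend on rare draws of large amplitude, and we have no bound on the rate. The computational concerns raised in \cite{Harvey} remain.

It would be interesting to find heavy-tailed parameter distributions for which RP can be checked without knowing the correlators in advance. Theorem 1 guarantees that restricting such a search to the architecture \eqref{eq:head} excludes no scalar theory. Fields with spin are a further natural question.

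\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section*{\large Supplementary Material for Exact Quantum Field Theories from Finitely Many Neurons}

\section*{Correcting a Single Correlator}

Here we prove the Lemma. We first work with ideal heads made of smooth bumps, and then replace them by members of $\cG$. The constants are chosen in the order $\delta,\beta,M,\lambda,\zeta$. If $X_k(r)$ is empty we may take $\nu=0$, so assume that it is not.

\vspace{.1cm}
\emph{The ideal measure.} The function $D$ is translation invariant and $X_k(2r)$ is compact up to translation. Hence $D$ is bounded and uniformly continuous on $X_k(2r)$. Choose $\delta>0$ with $\sqrt d\,\delta\leq1/(4r)$ and such that
\be
\label{eq:delta}
|D(x)-D(x')|\leq\eta/4\qquad\text{whenever } x,x'\in X_k(2r)\text{ and }\max_i|x_i-x_i'|\leq\sqrt d\,\delta .
\ee
Choose a smooth $\beta:\bR^d\to[0,1]$, compactly supported in $(0,1)^d$, with
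\be
\label{eq:beta}
k\Big(1-\int\beta\Big)\sup_{X_k(2r)}|D|\leq\eta/4,
\ee
and an integer $M$ with $M\delta>7r$. Let $E$ be the finite set of $e=(e_1,\dots,e_k)\in(\bZ^d)^k$ with $e_1=0$ and $\delta e\in X_k(2r)$. For $e\in E$ and $\sigma\in\{\pm1\}^k$, define
\be
\psi_{e,\sigma}(y)=\sum_{z\in\bZ^d}\sum_{j=1}^k\sigma_j\,\beta(y-e_j-Mz).
\ee
We refer to the $k$ cells with a given $z$ as a \emph{copy}. In the coordinate $\delta y$, each copy lies within distance $3r$ of $M\delta z$. Different copies are therefore more than $r$ apart. In particular all the cells are distinct, and $|\psi_{e,\sigma}|\leq1$. Through $\varphi=2\pi y/M$, we regard $\psi_{e,\sigma}$ as a smooth function on $\bT^d$.

For each $e$, choose a sign $s_e$ and a phase $\omega_e$ with
\be
s_e\,\omega_e^k\,|D(\delta e)|=D(\delta e),
\ee
taking $\omega_e=1$ if $D$ is real. For $\lambda\geq1$, the ideal measure $\nu^0$ gives the label $e$ the mass
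\be
p_e=\frac{M^d\,|D(\delta e)|}{k!\,\lambda^k},
\qquad\text{with output}\qquad
h(x)=\lambda\,\omega_e\,\psi_{e,\sigma}\Big(\frac{Rx+u}{\delta}\Big).
\ee
Given $e$, the variables $\sigma,R,u$ are independent. The vector $\sigma$ is uniform among those with $\prod_j\sigma_j=s_e$, the rotation $R$ is Haar distributed, and $u$ is uniform on $[0,M\delta)^d$. This is a finite combination of orbits with $\gamma=2\pi/(M\delta)$ and $c=\gamma u$. Its mass is $|\nu^0|=C_0\lambda^{-k}$, with $C_0$ independent of $\lambda$.

\vspace{.1cm}
\emph{Orders $n>k$.} Let $x\in X_n(r)$, and put $y_i=(Rx_i+u)/\delta$ and $m_i=\lfloor y_i\rfloor\in\bZ^d$. The $m_i$ are distinct, because $\sqrt d\,\delta<1/r$. If $\prod_ih(x_i)\neq0$, each $y_i$ lies in a cell of some copy. It is the same copy for all $i$, because $|x_i-x_j|\leq r$. A copy has only $k$ cells, so
\be
\label{eq:higher}
\bar H^{(n)}_{\nu^0}=0\quad\text{on }X_n(r),\qquad n>k .
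\ee

\vspace{.1cm}
\emph{Order $n=k$.} By the same argument, the product vanishes unless $m_{\tau(j)}=e_j+Mz$ for all $j$, for some $z\in\bZ^d$ and some permutation $\tau$. These are unique if they exist. Since $e_1=0$,
\be
\prod_{i=1}^kh(x_i)=\lambda^k\omega_e^k\,s_e\prod_{i=1}^k\beta(y_i-m_i)\;\sum_\tau{\bf 1}\big[m_{\tau(1)}\in M\bZ^d\big]\,{\bf 1}\big[e_j=m_{\tau(j)}-m_{\tau(1)}\ \forall j\big].
\ee
We have $|\delta m_i-(Rx_i+u)|\leq\sqrt d\,\delta\leq1/(4r)$, so $\delta m\in X_k(2r)$. For each $\tau$, the second indicator therefore selects exactly one $e\in E$. For that $e$, $D(\delta e)=D(\delta m)$ by symmetry and translation invariance. Summing over $e$ with the weights $p_e$ gives
\be
H^{(k)}_{\nu^0}(x)=\bE_{R,u}\Big[Z\,D(\delta m)\prod_i\beta(y_i-m_i)\Big],
\qquad
Z=\frac{M^d}{k!}\sum_\tau{\bf 1}\big[m_{\tau(1)}\in M\bZ^d\big].
\ee
Write $u=\delta(l+u')$, with $l$ uniform on $\{0,\dots,M-1\}^d$ and $u'$ independent and uniform on $[0,1)^d$. Changing $l$ shifts all the $m_i$ equally, and affects only the factor $Z$. The average of $Z$ over $l$ is $1$. Thus
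\be
H^{(k)}_{\nu^0}(x)=\bE_{R,u}\Big[D(\delta m)\prod_i\beta(y_i-m_i)\Big],
\qquad
\bar H^{(k)}_{\nu^0}(x)=\bE_{R,u}\Big[|D(\delta m)|\prod_i\beta(y_i-m_i)\Big],
\ee
where the second formula follows in the same way.

By Euclidean invariance and \eqref{eq:delta}, $|D(\delta m)-D(x)|\leq\eta/4$. Each $y_i-m_i$ is uniform on the unit cube, so $\bE[1-\prod_i\beta(y_i-m_i)]\leq k(1-\int\beta)$. With \eqref{eq:beta}, we obtain
\be
\label{eq:equal}
|H^{(k)}_{\nu^0}-D|\leq\eta/2,\qquad \bar H^{(k)}_{\nu^0}\leq|D|+\eta/4\qquad\text{on }X_k(r),
\ee
for every $\lambda$.

\vspace{.1cm}
\emph{Orders $n<k$.} Choose $\lambda\geq1$ so that $4C_0\lambda^{-\eta}\leq\eta$. Since $|h|\leq\lambda$,
\be
\label{eq:lower}
|\nu^0|\leq\eta/4,\qquad \bar H^{(n)}_{\nu^0}\leq C_0\lambda^{n-k}\leq\eta/4\quad\text{for } n<k .
\ee
Each $\sigma_j$ has mean zero because $k\geq2$. Hence $H^{(1)}_{\nu^0}=0$.

\vspace{.1cm}
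\emph{Passing to network heads.} Let $0<\zeta\leq1$, and use the normalized measure on $\bT^d$. For each of the finitely many $\psi=\psi_{e,\sigma}$, universality gives $g\in\cG$ with $\|g-\psi\|_{L^r}\leq\zeta/2$. Adding a constant to $g$ gives a function $\tilde\psi$ with the same mean as $\psi$ and with $\|\tilde\psi-\psi\|_{L^r}\leq\zeta$. Define $\nu$ by replacing each $\psi$ with $\tilde\psi$ in $\nu^0$. Its outputs have the form \eqref{eq:neuron}, with the added constant absorbed into $A_0$. The mass and the $1$-pt function are unchanged.

For each $x_i$, the point $\varphi_i=bx_i+c$ is uniform on $\bT^d$. Expanding the product, and using $|\psi|\leq1$ and H\"older's inequality, we find for $n\leq r$ that
\be
\bE\Big|\prod_{i=1}^n\tilde\psi(\varphi_i)-\prod_{i=1}^n\psi(\varphi_i)\Big|
\leq\sum_{\emptyset\neq U\subset\{1,\dots,n\}}\bE\prod_{i\in U}\big|\tilde\psi(\varphi_i)-\psi(\varphi_i)\big|
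\leq(1+\zeta)^n-1 .
\ee
The replacement therefore changes $H^{(n)}$ and $\bar H^{(n)}$, uniformly in $x$ and for all $n\leq r$, by at most
\be
\label{eq:replace}
C_0\,\lambda^{r-k}\big[(1+\zeta)^r-1\big].
\ee
Choose $\zeta$ so that this is at most $\eta/2$. Then \eqref{eq:higher}, \eqref{eq:equal} and \eqref{eq:lower} give (a) and (b). Finally, $\|\tilde\psi\|_{L^{2-\eta}}\leq\|\tilde\psi\|_{L^r}\leq2$, so
\be
\int d\nu\,|h(x)|^{2-\eta}\leq C_0\lambda^{-k}(2\lambda)^{2-\eta}\leq4C_0\lambda^{-\eta}\leq\eta .
\ee
This completes (c). \hfill$\square$

\section*{The Fixed-Size Head and the Cosine Head}

\emph{Universality of \eqref{eq:head}.} The function $W$ is continuous and $2\pi$-periodic. For $t\in[\pi,2\pi)$ we have $\alpha=2\pi-t$ and $\sin t\leq0$, so $W(t)=t$. For $t\in(0,\pi)$ we have $\alpha=t$, and $W(t)=t$ as soon as $\kappa\sin t\geq2\pi$. Now fix $K$ and $\varphi\in[0,2\pi)^d$ with no $K\varphi_\mu$ in $2\pi\bZ$. For all sufficiently large $\kappa$,
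\be
\label{eq:cells}
n_\mu=\Big\lfloor\frac{K\varphi_\mu}{2\pi}\Big\rfloor,\qquad
g(\varphi)=\cos\big(w\cos j(\varphi)\big),\qquad
j(\varphi):=1+\sum_\mu K^{\mu-1}\Big\lfloor\frac{K\varphi_\mu}{2\pi}\Big\rfloor .
\ee
The index $j$ labels the $K^d$ grid cells bijectively by $1,\dots,K^d$.

The numbers $\cos1,\dots,\cos K^d$ are linearly independent over $\mathbb{Q}$. Otherwise $e^{i}$ would be a root of a non-zero Laurent polynomial with rational coefficients, whereas it is transcendental by the Hermite-Lindemann theorem. By Kronecker's theorem, the line $w\mapsto(w\cos j)_{j}$ is then dense in $\bT^{K^d}$. The vectors $(\cos(w\cos j))_j$ are therefore dense in $[-1,1]^{K^d}$.

Let $\psi:\bT^d\to[-1,1]$ be smooth and let $\zeta>0$. Choose $K$ so that $\psi$ varies by less than $\zeta/3$ on each cell. Choose $w$ so that, for every $j$, $\cos(w\cos j)$ is within $\zeta/3$ of a value of $\psi$ on cell $j$. Since $|g|\leq1$, \eqref{eq:cells} and dominated convergence give $\|g-\psi\|_{L^q}<\zeta$ for large $\kappa$, for any fixed $q<\infty$.

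\vspace{.1cm}
\emph{Moments of the width in \eqref{eq:cosnet}.} In the last step of the Lemma, take $\tilde\psi$ to be the Fourier partial sum of $\psi$ over modes in $[-Q,Q]^d$, with $Q=\lceil\lambda^{1/(rd)}\rceil$. This preserves the mean. The functions $\psi$ are smooth and independent of $\lambda$, so the uniform error $\zeta$ decays faster than any power of $\lambda$. Hence \eqref{eq:replace} is at most $\eta/2$ for large $\lambda$.

The number of cosines is $N_c\leq(2Q+1)^d=O(\lambda^{1/r})$. Therefore
\be
\int d\nu\,N_c^{\,r}=O(\lambda^{1-k}),
\ee
which is at most $\eta$ for large $\lambda$. Stage $m$ of the recursion has $r=m$, so $\int d\nu_m\,N_c^{\,q}\leq\epsilon\,2^{-m}$ for $m\geq q$. Each earlier stage has bounded width. Thus $\bE[N_c^{\,q}]<\infty$ for every $q\geq 1$.

\section*{Approximating a Euclidean Measure}

Let $\Phi$ be a real random tempered distribution with Euclidean-invariant law, and let $f_1,\dots,f_q\in C_c^\infty(\bR^d)$. We construct a uniformly bounded, Euclidean-invariant cosine network $\phi_0$ of finite width such that the law of $(\phi_0(f_j))_j$ is arbitrarily close, in the weak topology, to that of $(\Phi(f_j))_j$.

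First, convolve $\Phi$ with a radial mollifier of width $t$ and clip the result to $[-\Lambda,\Lambda]$. This gives a bounded continuous field $\Phi'$ with invariant law. Almost surely $\Phi'(f_j)\to\Phi(f_j)$, as $\Lambda\to\infty$ and then $t\to0$.

Second, let $\Phi''$ be the periodic extension of the restriction of $\Phi'$ to $[0,L)^d$. Consider $\Phi''(Rx+u)$, where $R$ is Haar distributed, $u$ is uniform on $[0,L)^d$, and $R,u,\Phi$ are independent. Suppose $(R,u)$ maps the supports of all the $f_j$ into $[0,L)^d$. Conditional on $(R,u)$, the smeared fields then have the same joint law as those of $\Phi'$, by invariance. This event has probability tending to $1$ as $L\to\infty$.

Third, replace $\Phi''$ by its Fej\'er mean of order $Q$. This is a trigonometric polynomial bounded by $\Lambda$. For every draw it converges to $\Phi''$ in $L^1$ of the period cell as $Q\to\infty$, so the smeared fields converge. Let $\phi_0(x)$ be the Fej\'er mean evaluated at $Rx+u$.

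The law of $\phi_0$ is invariant, as for any mixture of orbits. Its draws are continuous and bounded by $\Lambda$, so its correlators form a target. Applying \eqref{eq:repair} with a cosine head makes the correlators equal to any prescribed Schwinger functions, and changes the law by at most $\epsilon$ in total variation.

\section*{Unnested Architectures and Clustering}

Here we prove Theorem 2. Suppose that $G_c^{(2)}(0,v)\neq0$. For a finite set $I\subset\bR^d$, let $\phi_I$ be the function of the parameters given by $\phi_I(\theta)=\prod_{x\in I}\phi_\theta(x)$, with $\phi_\emptyset=1$. For suitable sets $Y$, we bound the dimension of the span of $\{\phi_I:I\subset Y\}$ from below and from above.

\vspace{.1cm}
\emph{Lower bound.} For a finite $Y\subset\bR v$ disjoint from $Y+v$, define the matrix
\be
\Gamma_Y(I,I')=\bE\big[\phi_I\,\phi_{I'+v}\big],\qquad I,I'\subset Y .
\ee
Its entries are correlators at distinct points. For $Y_0=\{0\}$ it is a $2\times2$ matrix with determinant $G_c^{(2)}(0,v)\neq0$.

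Suppose that $\Gamma_{Y_m}$ is defined and invertible, and consider $Y_m\cup(Y_m+Lv)$. For large $L$ this set has $2|Y_m|$ points and is disjoint from its translate by $v$. By \eqref{eq:cluster} and translation invariance, its matrix tends to $\Gamma_{Y_m}\otimes\Gamma_{Y_m}$ as $L\to\infty$. It is therefore invertible for some $L=L_{m+1}$, which defines $Y_{m+1}$. We obtain sets
\be
Y_m=\Big\{\sum_{i=1}^m z_iL_iv:\ z\in\{0,1\}^m\Big\},\qquad n:=|Y_m|=2^m,
\ee
with $\Gamma_{Y_m}$ invertible. A linear relation among the $\phi_I$ would give a left null vector of this matrix. Hence the $2^n$ functions $\phi_I$, $I\subset Y_m$, are linearly independent.

\vspace{.1cm}
\emph{Upper bound.} Let $\ell\geq1$ bound the degrees of the $q_j$. Implied constants below depend only on the architecture. Since $z_i^2=z_i$,
\be
q_j\Big(\sum_iz_iL_iv\Big)=\sum_{U\subset\{1,\dots,m\},\ |U|\leq\ell}t_{jU}(\theta)\prod_{i\in U}z_i
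\ee
for some real functions $t_{jU}$. Collect $\theta$ and all the numbers $\cos t_{jU}$, $\sin t_{jU}$ and $e^{t_{jU}}$ into a vector $\xi(\theta)\in\bR^P$, where $P=O(m^\ell)$. At each $x\in Y_m$, the value $q_j(x)$ is a sum of some of the $t_{jU}$. By the addition formulas, every argument of $F$ in \eqref{eq:unnested} is then a polynomial in $\xi$ of degree $O(m^\ell)$, which is $O(n)$.

The branches of $F$ used at the $n$ points are thus determined by the signs of $O(n)$ polynomials in $\xi$, each of degree $O(n)$. We use Warren's bound \cite{Warren}, in the form applied to neural networks by Goldberg and Jerrum \cite{GJ}: a list of $s\geq P$ real polynomials of degree at most $\Delta$ in $P$ variables realizes at most $(8e\Delta s/P)^P$ sign vectors in $\{-,0,+\}^s$. Padding our list if necessary, we find that parameter space splits into at most $n^{O(P)}$ sets on which all the branches are fixed.

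On one such set, $\phi_\theta(x)=u_x(\xi)/w_x(\xi)$ for each $x\in Y_m$, with polynomials of degree $O(n)$ and $w_x\neq0$. Therefore
\be
\phi_I=\frac{\prod_{x\in I}u_x\,\prod_{x\in Y_m\setminus I}w_x}{\prod_{x\in Y_m}w_x}.
\ee
The denominator does not depend on $I$. The numerator has degree $O(n^2)$ in $P$ variables, and so lies in a space of dimension $n^{O(P)}$. Summing these dimensions over the sets, the span of the $\phi_I$ has dimension at most $n^{O(P)}$. Combining the two bounds,
\be
2^{2^m}\leq n^{O(P)}=\exp O(m^{\ell+1}),
\ee
which is false for large $m$. Hence $G^{(2)}_c(0,v)=0$. \hfill$\square$

\vspace{.1cm}
Finally, we recall why \eqref{eq:cluster} holds in a Wightman theory with a unique vacuum $\Omega$. Take Euclidean time along $v$, so that distinct points on $\bR v$ have distinct times. Choose $L_0$ so that all points of $y+L_0v$ are later than all points of $x$. For $L\geq L_0$, the left side of \eqref{eq:cluster}, before the limit, has the form $\langle\Psi,e^{-(L-L_0)|v|\mathsf{H}}\Psi'\rangle$. Here $\mathsf{H}\geq0$ is the Hamiltonian, and the vectors satisfy $\langle\Psi,\Omega\rangle=G^{(n)}(x)$ and $\langle\Omega,\Psi'\rangle=G^{(n')}(y)$. The spectrum condition and uniqueness of the vacuum give $\ker\mathsf{H}=\mathbb{C}\Omega$. The semigroup therefore converges strongly to the projection onto $\Omega$, which is \eqref{eq:cluster}.

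\end{document}
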